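\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vr}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Semi-classical states for Dirac equations with critical growth of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirac equation
\[
-i\vr\alpha\cdot\nabla w+a\beta w+V(x)w=g(|w|)w\quad\text{in }\R^n,\ n\ge2,
\]
with critical growth $g(s)\sim\kappa s^{2/(n-1)}$. For $n=3$, Bartsch and Xu found solutions concentrating at local minima, local maxima and saddle points of $V$, provided that $g$ contains a subcritical power and $\kappa$ lies below a certain bound. They asked whether this bound can be removed. We show that it can, in every dimension. We also show that the subcritical power is unnecessary when $V<a/(n-1)$ at the concentration point. In particular the cubic equation in the plane is covered in the whole spectral gap. The proof penalizes the strongly indefinite energy functional both in position and in amplitude. The second penalization is removed by an $L^\infty$ estimate which holds up to the exact energy of a bubble.
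\end{abstract}

\section{Introduction and main result}

We are concerned with standing waves of the nonlinear Dirac equation
\begin{equation}\label{time}
i\hbar\partial_t\psi=-ic\hbar\,\alpha\cdot\nabla\psi+mc^2\beta\psi+M(x)\psi-h(|\psi|)\psi,\qquad (t,x)\in\R\times\R^n .
\end{equation}
Here $n\geq2$, $\alpha\cdot\nabla=\sum_j\alpha_j\partial_j$, and $\alpha_1,\dots,\alpha_n,\beta$ are Hermitian $N\times N$ matrices which anticommute and square to the identity. The usual Dirac matrices correspond to $n=3$, $N=4$. The case $n=N=2$ with a cubic term arises as an effective equation for waves in honeycomb structures. Inserting $\psi=e^{-i\omega t/\hbar}w(x)$ and writing $\vr=\hbar$, $a=mc$, $V=(M-\omega)/c$, $g=h/c$, we obtain
\begin{equation}\label{main}
-i\vr\alpha\cdot\nabla w+a\beta w+V(x)w=g(|w|)w,\qquad w\in H^1(\R^n,\C^N).
\end{equation}
The energy space is $H^{1/2}$, so the critical growth is $g(s)\sim s^\sigma$, where
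\[
\sigma:=\frac2{n-1},\qquad q:=2+\sigma=\frac{2n}{n-1}.
\]

For subcritical $g$, the study of concentration as $\vr\to0$ began with Ding \cite{Ding}, who located least energy solutions at global extrema of the coefficients. Ding and Xu \cite{DX} reached local minima of $V$ by a penalization suited to strongly indefinite functionals; see also \cite{WZ}. Critical growth was treated by Ding and Ruf \cite{DR} under global conditions on the potential. The strongest result known to us in the critical case is due to Bartsch and Xu \cite{BX}. For $n=3$, with the model nonlinearity
\[
g(s)=\kappa s+\lambda s^{r-2},\qquad \lambda>0,\quad 2<r<3,
\]
they obtain concentration at isolated local minima, local maxima and saddle points of $V$ if $\kappa<\bar\kappa(V,\lambda,r)$. Their constant $\bar\kappa$ tends to zero as $\sup|V|\to a$, and the case $\lambda=0$ is excluded. In \cite[Remark 2.2]{BX} they pose the problem of removing the restriction on $\kappa$.

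We solve this problem, and also treat $\lambda=0$. Our assumptions are
\begin{itemize}
\item[$(V_1)$] {\it $V$ is continuous and $\nu_0:=\sup|V|<a$;}
\item[$(g_1)$] {\it $g$ is continuous and strictly increasing on $[0,\infty)$, and $g(0)=0$;}
\item[$(g_2)$] {\it for some $\kappa>0$, $g(s)\ge\kappa s^\sigma$ for all $s$ and $g(s)/s^\sigma\to\kappa$ as $s\to\infty$.}
\end{itemize}
Put $G(s)=\int_0^sg(t)t\,dt$ and
\[
b:=\liminf_{s\to\infty}\big(g(s)-\kappa s^\sigma\big)\in[0,\infty].
\]
The value $\nu$ of $V$ at the concentration point will be required to satisfy
\begin{equation}\label{thr}
\nu<\frac a{n-1}+b .
\end{equation}
This holds automatically if $n=2$ or $b=\infty$. The limit equation is
\begin{equation}\label{limit}
-i\alpha\cdot\nabla U+a\beta U+\nu U=g(|U|)U .
\end{equation}
A least energy solution of \eqref{limit} is one which minimizes $\int\big(\frac12g(|U|)|U|^2-G(|U|)\big)$ among all nonzero solutions in $H^{1/2}$.

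Our first theorem deals with potential wells.

\begin{Thm}\label{thm1}
Assume $(V_1)$, $(g_1)$ and $(g_2)$. Let $\Lambda$ be a bounded domain with
\[
\nu:=\min_{\overline\Lambda}V<\min_{\partial\Lambda}V,
\]
let \eqref{thr} hold, and put $\cM=\{x\in\Lambda:V(x)=\nu\}$. Then, for all small $\vr>0$,
\begin{itemize}
\item[$(i)$] \eqref{main} has a nonzero solution $w_\vr\in\bigcap_{2\le r<\infty}W^{1,r}(\R^n,\C^N)$;
\item[$(ii)$] $|w_\vr|$ has a global maximum point $x_\vr$ with $\dist(x_\vr,\cM)\to0$, and
\[
|w_\vr(x)|\le C\exp\big(-c|x-x_\vr|/\vr\big)
\]
with $C,c>0$ independent of $\vr$;
\item[$(iii)$] every sequence $\vr\to0$ has a subsequence along which $w_\vr(\vr\,\cdot+x_\vr)$ converges, in $H^1$ and uniformly, to a least energy solution of \eqref{limit}.
\end{itemize}
\end{Thm}

For other critical points we assume
\begin{itemize}
\item[$(V_2)$] {\it $V$ is Lipschitz on $\R^n$ and $C^1$ near $0$, and $0$ is an isolated critical point. There is a subspace $X\subset\R^n$ such that, near $0$, $V<V(0)$ on $X\setminus\{0\}$ and $V\ge V(0)$ on $X^\perp$.}
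\end{itemize}
The choice $X=\R^n$ gives a local maximum and $X=\{0\}$ a local minimum. The other choices give saddle points, which may be degenerate.

\begin{Thm}\label{thm2}
Assume $(V_1)$, $(V_2)$, $(g_1)$ and $(g_2)$, and let $\nu=V(0)$ satisfy \eqref{thr}. Then the conclusions of Theorem \ref{thm1} hold with $\cM=\{0\}$.
\end{Thm}

The nonlinearities of \cite{BX} with $\kappa>0$ satisfy $(g_1)$ and $(g_2)$ with $b=\infty$. We do not need the differentiability of $g$ or the Ambrosetti--Rabinowitz type condition assumed there. Three special cases are worth recording.

\begin{Cor}
Let $V$ satisfy $(V_1)$, and let $\cM$ and $\nu$ come from a well as in Theorem \ref{thm1} or from a critical point as in $(V_2)$. Then $(i)$--$(iii)$ hold in each of the following cases:
\begin{itemize}
\item[$1$.] $n=3$ and $g(s)=\kappa s+\lambda s^{r-2}$, for all $\kappa,\lambda>0$ and $r\in(2,3)$;
\item[$2$.] $n=2$ and $g(s)=\kappa s^2$, for all $\kappa>0$;
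\item[$3$.] $n=3$ and $g(s)=\kappa s$, for all $\kappa>0$, provided $\nu<a/2$.
\end{itemize}
\end{Cor}

Case 1 answers the question of Bartsch and Xu. We know of no earlier concentration result for the purely critical cases 2 and 3. For constant $V$, solutions in case 2 were found by Borrelli \cite{Bo} with a shooting method. We do not know whether \eqref{thr} is optimal when $n\ge3$.

The method comes from Ding and Xu \cite{DX}. They weaken the nonlinearity outside the region where the solution should live, without destroying concavity on the negative spectral subspace. They solve the modified problem by maximizing over that subspace, and then show that the modification is not felt. At critical growth a solution can also escape by shrinking to a point. We therefore use one truncation twice: at a small height away from the concentration set, and at a large height near it. The modified problem is subcritical. To undo the second truncation we prove that all solutions with energy at most $\ell$ are bounded independently of the truncation, whenever $\ell$ is less than the energy
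\begin{equation}\label{gstar}
\gamma_*:=\frac{S_n^n}{2n\,\kappa^{n-1}},\qquad S_n:=\frac n2|\mathbb S^n|^{1/n},
\end{equation}
of a massless bubble. This level does not depend on $V$ or $a$. We then show that \eqref{thr} puts the least energy of \eqref{limit} strictly below $\gamma_*$. In \cite{BX}, by contrast, the compactness level is estimated with a loss depending on $\sup|V|$ and is compared with the least energy for $\kappa=0$. That comparison is the source of $\bar\kappa$.

For Schr\"odinger equations, penalization is due to del Pino and Felmer \cite{dPF}, and saddle points were treated for general nonlinearities in \cite{DPR,BT}. Truncation at large amplitude was used for critical semi-classical problems by Zhang, Chen and Zou \cite{ZCZ}. From Cingolani and Tanaka \cite{CT} we borrow the device of treating the translation as an additional variable. Comparison with a bubble goes back to Brezis and Nirenberg \cite{BN}, and was used for Dirac operators on compact manifolds in \cite{Am,Is}. For Birman--Schwinger operators in connection with nonlinear Dirac equations see \cite{DGPV}. Cases 2 and 3 above have no Schr\"odinger counterpart, because Pohozaev's identity rules out finite energy solutions of $-\Delta u+u=|u|^{4/(n-2)}u$ for $n\geq 3$.

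Section \ref{sec2} introduces the modified functionals and proves the $L^\infty$ estimate. Section \ref{sec3} contains the reduction and the analysis of \eqref{limit}. The theorems are proved in Section \ref{sec4}.

\section{The variational framework}\label{sec2}

We write $|\cdot|_r$ for the $L^r$ norm, $r'$ for the conjugate exponent, and $(\cdot,\cdot)_2$ for the real part of the $L^2$ product. Let $D=-i\alpha\cdot\nabla$ and $H_0=D+a\beta$, so that $H_0^2=-\Delta+a^2$. We regard $E=H^{1/2}(\R^n,\C^N)$ as a real Hilbert space with norm $\|u\|=\big||H_0|^{1/2}u\big|_2$. Then $a|u|_2^2\le\|u\|^2$. The space $E$ embeds into $L^r$ for $2\le r\le q$, and compactly into $L^r_{loc}$ for $r<q$.

The sign of $H_0$ gives a splitting $E=E^+\oplus E^-$, $u=u^++u^-$, which is orthogonal in $E$ and in $L^2$. The projections have symbols $\frac12\big(1\pm(\alpha\cdot\xi+a\beta)/\sqrt{a^2+|\xi|^2}\big)$. By Mikhlin's theorem they are bounded on $L^r$ for $1<r<\infty$, as observed in \cite[Proposition 2.1]{DX}. Let $\Sigma$ be the unit sphere of $E^+$.

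The inverse $D^{-1}$ is convolution with a kernel bounded by $C|x|^{1-n}$. We need its sharp form of the Sobolev inequality.

\begin{Prop}\label{BS}
If $0\le W\in L^n(\R^n)$, then $T_W=W^{1/2}D^{-1}W^{1/2}$ has norm at most $|W|_n/S_n$ on $L^2$.
\end{Prop}

\begin{proof}
We use the theorem of Hijazi \cite{Hi} ($n\ge3$) and B\"ar \cite{Ba} ($n=2$): for a metric $\mathfrak h$ on $\mathbb S^n$ conformal to the round one, every eigenvalue $\lambda$ of the Dirac operator $D_{\mathfrak h}$ satisfies $|\lambda|\operatorname{Vol}(\mathfrak h)^{1/n}\ge S_n$.

Suppose that $W^2dx^2$ extends, by stereographic projection, to a smooth metric $\mathfrak h$ on $\mathbb S^n$. Its volume is $|W|_n^n$. The conformal covariance $D_{\mathfrak h}=W^{-(n+1)/2}DW^{(n-1)/2}$ shows that $T_W$ is unitarily equivalent to a direct sum of copies of $\pm D_{\mathfrak h}^{-1}$. This proves the claim for such $W$. These $W$ are dense among the nonnegative functions of $L^n$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, $T_W$ depends continuously on $W^{1/2}\in L^{2n}$.
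\end{proof}

We also use the following standard consequence of local $W^{1,r}$ estimates and finitely many Sobolev embeddings. If $u\in L^2(B_1)$, $|Du|\le Z|u|$ in $B_1$ and $|Z|_{L^{n_1}(B_1)}\le M$ with $n_1>n$, then
\begin{equation}\label{ell}
|u|_{L^\infty(B_{1/2})}\le C(M,n_1)\,|u|_{L^2(B_1)} .
\end{equation}

We now modify the nonlinearity. Put $p=2+\sigma/2\in(2,q)$ and
\[
g_k(s)=\min\{g(s),\,k(1+s^{p-2})\},\qquad G_k(s)=\int_0^sg_k(t)t\,dt,
\]
with $g_\infty=g$. Let $\cA$ be the set of pairs $\theta=(P,\chi)$ of real measurable functions with $|P|\le\nu_0$ and $0\le\chi\le1$. With the weak$^*$ topology of $L^\infty$ it is compact and metrizable. For $0<\delta\le1\le K\le\infty$ and $\theta\in\cA$ define
\[
f(x,s)=\chi(x)g_K(s)+(1-\chi(x))g_\delta(s),\qquad F(x,s)=\int_0^sf(x,t)t\,dt,
\]
\[
Q_\theta(u)=\|u^+\|^2-\|u^-\|^2+\int P|u|^2,\qquad
\Phi_\theta(u)=\frac12Q_\theta(u)-\int F(x,|u|).
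\]
Then $\Phi_\theta\in C^1(E,\R)$, and its critical points solve
\begin{equation}\label{mod}
H_0u+Pu=f(x,|u|)u .
\end{equation}
With $\mu=1-\nu_0/a$, and the same letter $Q_\theta$ for the bilinear form, we have
\begin{equation}\label{Q}
\pm Q_\theta(u^\pm)\ge\mu\|u^\pm\|^2,\qquad Q_\theta(u,u^+-u^-)\ge\mu\|u\|^2 .
\end{equation}
If $\chi=0$ and $v\in\Sigma$, then $\Phi_\theta(tv)\ge\frac\mu2t^2-C\delta(t^2+t^p)$. We can therefore fix $\delta$, once and for all, so that
\begin{equation}\label{delta}
\max_{t\ge0}\Phi_\theta(tv)\ge2\gamma_*\quad\text{whenever $\chi=0$ and $v\in\Sigma$.}
\end{equation}

Let $s_\delta$ be defined by $g(s_\delta)=\delta$, and put
\[
\widehat F(x,s)=\frac12f(x,s)s^2-F(x,s)=\int_0^s\big(f(x,s)-f(x,t)\big)t\,dt=\frac12\int_0^st^2\,d_tf(x,t).
\]
The following properties hold with constants independent of $K$ and $\theta$:
\begin{itemize}
\item[$(f_1)$] {\it $f(x,\cdot)$ is continuous and strictly increasing, $g_\delta\le f\le g_K\le g$, and $f=g$ for $s\le s_\delta$;}
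\item[$(f_2)$] {\it for each $s_0>0$ there is $C$ such that $f(x,s)s^2\le C\widehat F(x,s)$ for $s\ge s_0$;}
\item[$(f_3)$] {\it for each $\kappa'>\kappa$ there is $L$ such that}
\[
(f(x,s)-L)_+\le\kappa's^\sigma,\qquad (f(x,s)-L)_+^n\le2n\,\kappa'^{\,n-1}\widehat F(x,s).
\]
\end{itemize}
Property $(f_1)$ is clear. For $(f_2)$, note that both $g(s)$ and $1+s^{p-2}$ lose a fixed fraction of their value when a large $s$ is halved. Hence $f(x,s/2)\le(1-c)f(x,s)$ for $s\geq s_1$, with $c,s_1>0$ fixed, and then $\widehat F\ge cfs^2/8$. On $[s_0,s_1]$ the function $fs^2$ is bounded, while $\widehat F$ is at least its value at $\min\{s_0,s_\delta\}$, a positive constant. The first inequality in $(f_3)$ follows from $(g_2)$. It gives $t^2\ge\big((f(x,t)-L)_+/\kappa'\big)^{n-1}$. Inserting this in the last formula for $\widehat F$ gives the second.

\begin{Lem}\label{bound}
If $\Phi_\theta'(u)$ vanishes on $\R u+E^-$, then $\Phi_\theta(u)=\int\widehat F(x,|u|)$ and $\|u\|\le C\,\Phi_\theta(u)^{1/q'}$, with $C$ independent of $K$ and $\theta$.
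\end{Lem}

\begin{proof}
The identity follows from $\Phi_\theta'(u)u=0$. Choose $s_0$ with $g(s_0)=\mu a/2$. For $s\ge s_0$ we have $fs\le Cs^{q-1}$, so $(fs)^{q'}\le Cfs^2\le C\widehat F$ by $(f_2)$. Testing with $u^+-u^-=u-2u^-$ and using \eqref{Q}, we get
\[
\mu\|u\|^2\le\int f(x,|u|)\,|u|\,|u^+-u^-|\le\frac\mu2\|u\|^2+C\Phi_\theta(u)^{1/q'}\|u\|.\qedhere
\]
\end{proof}

The next estimate will remove the truncation at large amplitude.

\begin{Lem}\label{apriori}
For every $\ell<\gamma_*$ there is $C_0$, independent of $K\in[1,\infty]$ and $\theta\in\cA$, such that every critical point $u$ of $\Phi_\theta$ with $\Phi_\theta(u)\le\ell$ satisfies $|u|_\infty\le C_0$.
\end{Lem}

\begin{proof}
Choose $\kappa'>\kappa$ with $(\kappa'/\kappa)^{n-1}\ell<\gamma_*$. Let $L$ be given by $(f_3)$, and put $W=(f(x,|u|)-L)_+$. By $(f_3)$, \eqref{gstar} and Lemma \ref{bound},
\[
|W|_n\le\vartheta S_n,\qquad \|u\|\le C,
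\]
with a fixed $\vartheta<1$. Equation \eqref{mod} reads $Du=Wu+Bu$, where $B$ is a matrix function with $|B|\le2a+L$.

For $2\le r\le3$ define $m$ by $1/m=1/r+1/(2n)$; then $1<m<n$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, the maps
\[
W^{1/2}:L^r\to L^m,\qquad W^{1/2}D^{-1}:L^m\to L^r
\]
have norms bounded by a constant depending only on $n$. Thus $T_W$ is uniformly bounded on $L^3$. By Proposition \ref{BS} its norm on $L^2$ is at most $\vartheta$. The Riesz--Thorin theorem gives an $r>2$, depending only on $n$ and $\vartheta$, such that $m<2$ and
\[
\|T_W\|_{L^r\to L^r}\le\frac{1+\vartheta}2<1 .
\]

Let $y\in\R^n$, and let $\zeta$ be a cut-off function equal to $1$ on $B_1(y)$ and supported in $B_2(y)$. Then $D(\zeta u)=W\zeta u+h$, where $h$ is supported in $B_2(y)$ and $|h|_2\le C$. The function $z=W^{1/2}\zeta u$ belongs to $L^2$ and satisfies
\[
z=T_Wz+W^{1/2}D^{-1}h .
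\]
The last term is bounded in $L^2\cap L^r$. The Neumann series for $z$ converges in both spaces, so $|z|_r\le C$.

By $(f_3)$ we have $|z|\ge cW^{n/2}$ on $B_1(y)$. Hence $W$ is bounded in $L^{rn/2}(B_1(y))$, uniformly in $y$. Since $rn/2>n$, estimate \eqref{ell} completes the proof.
\end{proof}

\section{Some auxiliary results}\label{sec3}

From now on $K<\infty$, so the functionals are subcritical. Constants may depend on $K$, but not on $\theta$.

\subsection{Functional reduction}

We have $cs^p-\frac{\mu a}4s^2\le F(x,s)\le\frac{\mu a}4s^2+Cs^p$. Together with \eqref{Q} and the $L^p$ bound for the projections, this gives
\begin{align}
\Phi_\theta(v)&\ge\frac\mu4\|v\|^2-C|v|_p^p&&(v\in E^+),\label{low}\\
\Phi_\theta(u)&\le\|u^+\|^2-\frac\mu4\|u^-\|^2-c|u^+|_p^p&&(u\in E).\label{up}
\end{align}
Fix $r_0>0$ such that $\Phi_\theta(v)\ge\frac\mu8\|v\|^2$ for $v\in E^+$ with $\|v\|\le r_0$. Put $r_1=r_0\sqrt{\mu/8}$.

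If $\theta_k\to\theta$ in $\cA$ and $z_k\wto0$ in $E$, then for every $u\in E$
\begin{equation}\label{split}
\Phi_{\theta_k}(u+z_k)=\Phi_\theta(u)+\Phi_{\theta_k}(z_k)+o(1).
\end{equation}
Indeed, $\Phi_\theta(u)$ is affine and continuous in $\theta$. The mixed terms tend to zero because $z_k\to0$ in $L^2\cap L^p$ of any ball, while $u$ is small in $L^2\cap L^p$ outside a large ball.

The following reduction is in the spirit of \cite{Ac,SW,DX}.

\begin{Lem}\label{red}
Let $\theta\in\cA$ and $v\in E^+\setminus\{0\}$.
\begin{itemize}
\item[$(1)$] The restriction of $\Phi_\theta$ to $\R v+E^-$ has exactly one critical point in $(0,\infty)v+E^-$. It is a global maximum. We denote it by $m_\theta(v)$, write $m_\theta(v)^+=t_\theta(v)v$, and put $J_\theta(v)=\Phi_\theta(m_\theta(v))$. Then $t_\theta(v)\|v\|\ge r_1$.
\item[$(2)$] If $0<t\le t_\theta(v)$, there is $h\in E^-$ with $\Phi_\theta(tv+h)\ge\max_{0\le s\le t}\Phi_\theta(sv)$.
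\item[$(3)$] The map $(\theta,v)\mapsto m_\theta(v)$ is continuous, $J_\theta$ is $C^1$, and
\[
J_\theta'(v)=t_\theta(v)\,\Phi_\theta'(m_\theta(v))\big|_{E^+}.
\]
\item[$(4)$] If $v\in\Sigma$ and $J_\theta(v)\le M$, then $|v|_2\ge c_M>0$, and $\|m_{\theta'}(v)\|\le C_M$ for all $\theta'\in\cA$.
\end{itemize}
\end{Lem}

\begin{proof}
If $\theta_k\to\theta$, $u_k\wto u$ and $u_k^+\to u^+$, then \eqref{up} and \eqref{split} give
\begin{equation}\label{usc}
\Phi_{\theta_k}(u_k)\le\Phi_\theta(u)-\frac\mu4\|u_k-u\|^2+o(1).
\end{equation}
By \eqref{up}, the set $\{\Phi_\theta\ge0\}$ is bounded in $\R v+E^-$. Hence $\Phi_\theta$ has a maximum on $[0,T]v+E^-$ for every $T>0$, and also on $[0,\infty)v+E^-$. These maxima are positive, so they are not attained on $E^-$.

Let $u\notin E^-$ be a critical point of the restriction. Put $B(w)=Q_\theta(w)-\int f(x,|u|)|w|^2$. Then $B(u,w)=0$ for $w\in\R u+E^-$. Since $\rho\mapsto F(x,\sqrt\rho)$ is strictly convex,
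\[
\Phi_\theta(tu+h)-\Phi_\theta(u)\le\tfrac12B(tu+h)-\tfrac12B(u)=\tfrac12B(h)\le-\tfrac\mu2\|h\|^2
\]
for $t\in\R$ and $h\in E^-$. The left side vanishes only if $h=0$ and $|t|=1$. This proves uniqueness and maximality. Also $J_\theta(v)\ge\mu r_0^2/8=r_1^2$, so \eqref{up} completes the proof of $(1)$.

A maximum point on $[0,t]v+E^-$ with first coordinate less than $t$ would be a second critical point. This gives $(2)$.

Let $(\theta_k,v_k)\to(\theta,v)$. The functions $u_k=m_{\theta_k}(v_k)$ are bounded by \eqref{up}. Comparison with $t_\theta(v)v_k+m_\theta(v)^-$ gives $\liminf\Phi_{\theta_k}(u_k)\ge J_\theta(v)$. By \eqref{usc} and uniqueness, $u_k\to m_\theta(v)$. For the derivative, use
\[
J_\theta(v')\ge\Phi_\theta\big(t_\theta(v)v'+m_\theta(v)^-\big),
\]
the same inequality with $v$ and $v'$ exchanged, and the mean value theorem. This proves $(3)$.

If $J_\theta(v)\le M$, then \eqref{low} applied to a large multiple of $v$ bounds $|v|_p$ from below. Interpolation between $L^2$ and $L^q$ bounds $|v|_2$ from below, and \eqref{up} bounds $m_{\theta'}(v)$.
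\end{proof}

Define $c(\theta)=\inf_\Sigma J_\theta\geq r_1^2$. A nonzero critical point $u$ of $\Phi_\theta$ has $u^+\ne0$ by \eqref{Q}, so $\Phi_\theta(u)=J_\theta(u^+)\ge c(\theta)$. Since $\Phi_\theta'(m_\theta(v))$ vanishes on $\R v+E^-$, the gradient of $J_\theta$ on $\Sigma$ has norm $t_\theta(v)\|\Phi_\theta'(m_\theta(v))\|$.

We recall Lions' vanishing lemma: if a sequence is bounded in $E$ and all its sequences of translates tend weakly to zero, then it tends to zero in $L^p$.

\begin{Lem}\label{PS}
Let $\theta_k\in\cA$ and $v_k\in\Sigma$ satisfy $J_{\theta_k}(v_k)\to\ell$ and $J'_{\theta_k}(v_k)\to0$, and put $u_k=m_{\theta_k}(v_k)$. Suppose that $c(\theta)+c(\theta')>\ell$ whenever $\theta$ and $\theta'$ are the limits, along a common subsequence, of $\theta_k(\cdot+y_k)$ and $\theta_k(\cdot+y_k')$ with $|y_k-y_k'|\to\infty$. Then, along a subsequence, there are $y_k$ such that
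\[
\theta_k(\cdot+y_k)\to\theta,\qquad u_k(\cdot+y_k)\to u\ \text{ in }E,
\]
where $u\ne0$ is a critical point of $\Phi_\theta$ and $\Phi_\theta(u)=\ell$.
\end{Lem}

\begin{proof}
The sequence $u_k$ is bounded by Lemma \ref{bound}, and $\Phi_{\theta_k}'(u_k)\to0$. Testing with $u_k^+-u_k^-$ gives $\mu\|u_k\|^2\le\frac\mu2\|u_k\|^2+C|u_k|_p^p$. Since $\|u_k\|\ge r_1$, the norms $|u_k|_p$ stay away from zero. After translating we may assume that $\theta_k\to\theta$ and $u_k\wto u\ne0$. By local compactness $u$ is a critical point of $\Phi_\theta$.

Suppose that $z_k=u_k-u$ does not tend to zero in $L^p$. Then, along a subsequence, there are $|y_k'|\to\infty$ such that $u_k(\cdot+y_k')$ tends weakly to a nonzero critical point of some $\Phi_{\theta'}$. Integrate $\widehat F\ge0$ over large balls around $0$ and $y_k'$. This gives $\ell\ge c(\theta)+c(\theta')$, a contradiction.

Hence $\zeta_k=z_k^+-z_k^-$ tends to zero weakly in $E$ and strongly in $L^p$. For every $\eta>0$, \eqref{Q} gives
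\[
\mu\|z_k\|^2\le\Phi_{\theta_k}'(u_k)\zeta_k-Q_{\theta_k}(u,\zeta_k)+\int\big(\eta|u_k|+C_\eta|u_k|^{p-1}\big)|\zeta_k|\le C\eta+o(1).
\]
Thus $z_k\to0$ in $E$.
\end{proof}

\subsection{The limit equation}

For a constant $\tau\in[-\nu_0,\nu_0]$ we write $\Phi_\tau,J_\tau,m_\tau$ when $\theta=(\tau,1)$, and put $\gamma_K(\tau)=c((\tau,1))$.

\begin{Lem}\label{mono}
If $\tau<\tau'$, $v\in\Sigma$ and $J_\tau(v)\le M$, then
\[
c_M(\tau'-\tau)\le J_{\tau'}(v)-J_\tau(v)\le C_M(\tau'-\tau)
\]
with positive constants $c_M,C_M$. The function $\gamma_K$ is Lipschitz and strictly increasing, and each infimum $\gamma_K(\tau)$ is attained.
\end{Lem}

\begin{proof}
By maximality, the difference lies between $\frac{\tau'-\tau}2|m_\tau(v)|_2^2$ and $\frac{\tau'-\tau}2|m_{\tau'}(v)|_2^2$. Since $|m_\tau(v)|_2\ge r_1|v|_2$, Lemma \ref{red}$(4)$ gives both bounds. They imply the first two statements on $\gamma_K$. Attainment follows from Ekeland's principle and Lemma \ref{PS}.
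\end{proof}

The threshold \eqref{thr} enters in the next lemma.

\begin{Lem}\label{strict}
If $|\nu|\le\nu_0$ and \eqref{thr} holds, there is $\ell_0<\gamma_*$ such that $\gamma_K(\nu)<\ell_0$ for all large $K$.
\end{Lem}

\begin{proof}
{\it Step 1.} An upper bound by duality.

Let $A=H_0+\nu$, and let $\phi\in L^1\cap L^\infty$ satisfy $R(\phi):=(A^{-1}\phi,\phi)_2>0$. Put $e=A^{-1}\phi$, and let $Q$ be the quadratic form of $A$. Then $Q(e)=R(\phi)>0$, so $e^+\ne0$. Let $G_K^*(t)=\sup_{s\ge0}(ts-G_K(s))$. For $w=te+h$ with $t\ge0$ and $h\in E^-$, Young's inequality gives
\begin{align*}
\Phi_\nu(w)&\le\tfrac12Q(w)-tQ(e,w)+\int G_K^*(t|\phi|)\\
&=\tfrac12Q(h)-\tfrac{t^2}2R(\phi)+\int G_K^*(t|\phi|),
\end{align*}
and $Q(h)\le0$.

We have $G_K^*(t)\le G_1^*(t)\le C(t^{q'}+t^{p'})$ with $q',p'<2$. So the right side is negative for $t\ge T$, where $T$ does not depend on $K$. On $[0,T|\phi|_\infty]$ the function $G_K^*$ equals $G^*:=G_\infty^*$ once $K$ is large. Consequently
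\[
\gamma_K(\nu)\le\Gamma(\phi):=\max_{t\ge0}\Big\{\int G^*(t|\phi|)-\frac{t^2}2R(\phi)\Big\}\quad\text{for large }K.
\]
It remains to find $\phi$ with $\Gamma(\phi)<\gamma_*$.

{\it Step 2.} The effect of the mass on a bubble.

Choose a unit vector $\psi_0$ with $\beta\psi_0=\psi_0$, and put
\[
\psi(x)=\Big(\frac n\kappa\Big)^{1/\sigma}\frac{(1+i\alpha\cdot x)\psi_0}{(1+|x|^2)^{n/2}} .
\]
Differentiation gives
\[
\phi:=D\psi=\frac n{1+|x|^2}\,\psi=\kappa|\psi|^\sigma\psi,\qquad I:=(\phi,\psi)_2=\kappa\int|\psi|^q=2n\gamma_* .
\]
In particular $\phi\in L^1\cap L^\infty$. Let $\psi_\pm$ and $\phi_\pm$ be the components in the eigenspaces $\beta=\pm1$. Then $\phi_\pm=D\psi_\mp$. The components $\psi_+$ and $\psi_-$ come from the terms $1$ and $i\alpha\cdot x$ respectively. For $n\ge3$, evaluating Beta integrals gives
\begin{equation}\label{ratio}
|\psi_+|_2^2=\frac{n-2}{2(n-1)}|\psi|_2^2,\qquad|\psi_-|_2^2=\frac n{2(n-1)}|\psi|_2^2 .
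\end{equation}
For $n=2$ we have $\psi_+\in L^2$ and $\psi_-\notin L^2$.

Put $\phi_\lambda(x)=\lambda^{-(n+1)/2}\phi(x/\lambda)$ and $k^2=a^2-\nu^2$. Since $A^{-1}=(H_0-\nu)(-\Delta+k^2)^{-1}$,
\[
R(\phi_\lambda)=\int\frac{\langle\alpha\cdot\xi\,\hat\phi,\hat\phi\rangle}{|\xi|^2+\lambda^2k^2}\,d\xi
+\lambda\int\frac{(a-\nu)|\hat\phi_+|^2-(a+\nu)|\hat\phi_-|^2}{|\xi|^2+\lambda^2k^2}\,d\xi .
\]
At $\lambda=0$ the first integral equals $I$. For $\lambda>0$ it differs from $I$ by at most
\[
\lambda\int\frac{|\hat\phi|^2}{|\xi|^2}\,\frac{\lambda k^2|\xi|}{|\xi|^2+\lambda^2k^2}\,d\xi .
\]
For $n\ge3$ this is $o(\lambda)$ by dominated convergence. For $n=2$ it is $O(\lambda)$, because $\hat\phi$ is bounded. By monotone convergence, $\int|\hat\phi_\pm|^2/(|\xi|^2+\lambda^2k^2)\to|\psi_\mp|_2^2$ as $\lambda\to0$. With \eqref{ratio} we obtain
\begin{equation}\label{exp}
\lim_{\lambda\to0}\frac{R(\phi_\lambda)-I}\lambda=
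\begin{cases}
\big(\frac a{n-1}-\nu\big)|\psi|_2^2,&n\ge3,\\
+\infty,&n=2.
\end{cases}
\end{equation}
In both cases the same formulas give $R(\phi_\lambda)\to I$.

{\it Step 3.} Conclusion.

A change of variables gives
\begin{equation}\label{leg}
\int G^*(t|\phi_\lambda|)=\int\sup_{s\ge0}\Big\{t|\phi(x)|s-\lambda^nG\big(\lambda^{-(n-1)/2}s\big)\Big\}dx .
\end{equation}
Since $G(s)\ge\kappa s^q/q$, the integrand is at most $t^{q'}\kappa|\psi|^q/q'$. Therefore
\begin{equation}\label{crude}
\Gamma(\phi_\lambda)\le\max_{t\geq0}\Big\{\frac{t^{q'}}{q'}I-\frac{t^2}2R(\phi_\lambda)\Big\}=\gamma_*\Big(\frac I{R(\phi_\lambda)}\Big)^n .
\end{equation}
By \eqref{exp}, this proves the lemma when $n=2$ or $b=0$.

Let $n\ge3$ and $b>0$. By \eqref{thr} we can choose $b'\in(0,b)$, $\eta\in(0,1)$ and a ball $B$ such that
\[
d:=b'\eta^2\int_B|\psi|^2+\Big(\frac a{n-1}-\nu\Big)|\psi|_2^2>0 .
\]
Suppose that $\Gamma(\phi_\lambda)\ge\gamma_*$ along a sequence $\lambda\to0$, and let $t_\lambda$ realize the maximum. The expression in braces in \eqref{crude} shows that $t_\lambda\to1$.

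Consider the supremum in \eqref{leg} for $t=t_\lambda$ and $x\in B$. The function $|\phi(x)|s-\kappa s^q/q$ has its only maximum at $s=|\psi(x)|$. So for small $\lambda$, the values $s\le\eta|\psi(x)|$ fall short of $t_\lambda^{q'}\kappa|\psi|^q/q'$ by a fixed positive amount. For $s\ge\eta|\psi(x)|$ and small $\lambda$, the definition of $b$ gives
\[
\lambda^nG\big(\lambda^{-(n-1)/2}s\big)\ge\frac\kappa qs^q+\frac{\lambda b'}2s^2 .
\]
Thus on $B$ the integrand in \eqref{leg} is at most $t_\lambda^{q'}\kappa|\psi|^q/q'-\frac12\lambda b'\eta^2|\psi|^2$. With \eqref{exp} this yields
\[
\Gamma(\phi_\lambda)\le\gamma_*-\frac\lambda2\big(d+o(1)\big),
\]
a contradiction.
\end{proof}

Let $\nu$ be as in Theorem \ref{thm1} or \ref{thm2}. Take $\ell_0$ from Lemma \ref{strict}, and $C_0$ from Lemma \ref{apriori} with $\ell=\ell_0$. We now fix $K\ge\max\{1,g(C_0)\}$ so large that
\[
\gamma:=\gamma_K(\nu)<\ell_0 .
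\]
Then $g_K=g$ on $[0,C_0]$.

\begin{Prop}\label{ground}
Equation \eqref{limit} has least energy solutions. They are exactly the critical points of $\Phi_\nu$ at level $\gamma$.
\end{Prop}

\begin{proof}
Apply Lemma \ref{apriori} with this $K$ and with $K=\infty$. It shows that the modified equation and \eqref{limit} have the same solutions of energy at most $\ell_0$, with the same energies. The least nonzero critical value of $\Phi_\nu$ is $\gamma$, by Lemma \ref{mono}.
\end{proof}

\subsection{A technical result}

For saddle points we need a lower bound on functions that need not be almost critical. We use the standard profile decomposition under translations; see \cite[Chapter 3]{TF}. It states that a sequence $v_k\in\Sigma$ has a subsequence for which there are $v^j\in E^+$ and $y_k^j\in\R^n$, $j\ge1$, with the following properties. First, $|y_k^i-y_k^j|\to\infty$ for $i\ne j$, and $v_k(\cdot+y_k^j)\wto v^j$. Second, the remainders $r_k^l=v_k-\sum_{j\le l}v^j(\cdot-y_k^j)$ satisfy
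\[
\sum_{j\le l}\|v^j\|^2+\|r_k^l\|^2\to1\quad(k\to\infty),\qquad\lim_{l\to\infty}\limsup_{k\to\infty}|r_k^l|_p=0 .
\]

\begin{Lem}\label{lower}
Let $\theta_k\in\cA$, $v_k\in\Sigma$ and $J_{\theta_k}(v_k)\to\ell<\infty$. Along a subsequence there are $y_k$ such that $\theta_k(\cdot+y_k)\to\theta$, $v_k(\cdot+y_k)\wto v\ne0$, and
\[
\ell\ge c(\theta)+c_0\big(1-\|v\|^2\big),\qquad c_0:=\mu r_1^2/8 .
\]
\end{Lem}

\begin{proof}
Take a profile decomposition. By \eqref{low}, $|v_k|_p$ stays away from zero, so some profile is nonzero. Discard the zero profiles. We may assume that $\theta_k(\cdot+y_k^j)\to\theta^j$ for every $j$.

The numbers $t_j=t_{\theta^j}(v^j)$ satisfy $t_j\ge r_1/\|v^j\|$, and $\sum\|v^j\|^2\le1$. So there is a smallest one, say $t=t_1\ge r_1$. Put $w^1=m_{\theta^1}(v^1)$. For $j\ge2$, Lemma \ref{red}$(2)$ gives $w^j\in tv^j+E^-$ with
\[
\Phi_{\theta^j}(w^j)\ge\Phi_{\theta^j}(r_1v^j)\ge c_0\|v^j\|^2 .
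\]
The function $\sum_{j\le l}w^j(\cdot-y_k^j)+tr_k^l$ lies in $tv_k+E^-$. Applying \eqref{split} $l$ times and then \eqref{low}, we get
\[
J_{\theta_k}(v_k)\ge J_{\theta^1}(v^1)+c_0\sum_{j=2}^l\|v^j\|^2+c_0\|r_k^l\|^2-Ct^p|r_k^l|_p^p+o(1).
\]
Let $k\to\infty$ and then $l\to\infty$. The lemma follows with $v=v^1$ and $\theta=\theta^1$.
\end{proof}

\section{Proof of the main results}\label{sec4}

We choose a Lipschitz function $0\le\chi\le1$ with compact support, equal to $1$ on $\overline\Lambda$, such that
\begin{equation}\label{chi}
\gamma_K(V(x))\ge\tfrac34\gamma\quad\text{for }x\in\supp\chi .
\end{equation}
For Theorem \ref{thm1} we take $\supp\chi$ so close to $\overline\Lambda$ that $V>\nu$ on $\supp\chi\setminus\Lambda$. For Theorem \ref{thm2} we take $\Lambda=B_\rho(0)$ and $\supp\chi\subset\overline B_{2\rho}(0)$, where $\rho$ is small and will be fixed below.

For $z\in\R^n$ and $v\in\Sigma$ put
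\[
\theta_{\vr,z}=\big(V(\vr\,\cdot+z),\chi(\vr\,\cdot+z)\big),\qquad\cJ_\vr(z,v)=J_{\theta_{\vr,z}}(v).
\]
The functional $\cJ_\vr$ is invariant under the shifts
\begin{equation}\label{shift}
(z,v)\mapsto(z+\vr y,\,v(\cdot+y)),\qquad y\in\R^n .
\end{equation}
Let $v_0\in\Sigma$ satisfy $J_\nu(v_0)=\gamma$. By Lemma \ref{red}$(3)$,
\begin{equation}\label{test}
\cJ_\vr(z,v_0)\to J_{V(z)}(v_0)\quad\text{as }\vr\to0,\ \text{uniformly for }z\in\overline\Lambda .
\end{equation}

Consider a limit $\theta$ of $\theta_{\vr_k,z_k}$. Suppose first that $\vr_k\to0$. Along a subsequence, either the second component of $\theta$ is zero, or $z_k\to x_0\in\supp\chi$ and $\theta=(V(x_0),\chi(x_0))$. By \eqref{delta} and $(f_1)$,
\begin{equation}\label{alt}
c(\theta)\ge2\gamma_*\ \text{ in the first case},\qquad c(\theta)\ge\gamma_K(V(x_0))\ \text{ in the second}.
\end{equation}
If $\vr_k$ is constant, the first case occurs whenever $|z_k|\to\infty$.

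\begin{Lem}\label{comp}
Let $\vr_k$ be constant or tend to zero. Suppose that
\[
\cJ_{\vr_k}(z_k,v_k)\to\ell\le\tfrac54\gamma,\qquad\partial_v\cJ_{\vr_k}(z_k,v_k)\to0 .
\]
After passing to a subsequence and applying shifts \eqref{shift}, we have $z_k\to x_0$, $v_k\to v$ and $m_{\theta_{\vr_k,z_k}}(v_k)\to u$ in $E$. If $\vr_k\to0$, then $x_0\in\supp\chi$, $u$ is a critical point of $\Phi_{(V(x_0),\chi(x_0))}$ at level $\ell$, and $\ell\ge\gamma_K(V(x_0))$.
\end{Lem}

\begin{proof}
We check the hypothesis of Lemma \ref{PS}. If $\vr_k$ is constant, one of the two limits has $c(\theta)\ge2\gamma_*>\ell$. If $\vr_k\to0$, both have $c(\theta)\ge\frac34\gamma$, by \eqref{chi} and \eqref{alt}. So that lemma applies. The limit it provides satisfies $c(\theta)\le\ell<2\gamma_*$, which excludes the first case of \eqref{alt}.
\end{proof}

Our aim is to find, for all small $\vr$, critical points $u_\vr$ of $\Phi_{\theta_{\vr,0}}$ with the following property:
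\begin{itemize}
\item[$(C)$] {\it $\Phi_{\theta_{\vr,0}}(u_\vr)\to\gamma$. Every sequence $\vr\to0$ has a subsequence along which, for suitable $y_\vr$, the points $\vr y_\vr$ converge to a point of $\cM$ and $u_\vr(\cdot+y_\vr)$ converges in $E$ to a least energy solution of \eqref{limit}.}
\end{itemize}

\begin{Lem}\label{well}
Such a family exists under the assumptions of Theorem \ref{thm1}.
\end{Lem}

\begin{proof}
Taking $z\in\cM$ in \eqref{test} gives $c(\theta_{\vr,0})\le\gamma+o(1)$. By Ekeland's principle and Lemma \ref{comp}, for small $\vr$ this infimum is the energy of a critical point $u_\vr$.

Now apply Lemma \ref{comp} with $\vr_k\to0$. It gives $\gamma\ge\ell\ge\gamma_K(V(x_0))$ for some $x_0\in\supp\chi$. Since $\gamma_K$ is strictly increasing, $x_0\in\cM$. Hence $\chi(x_0)=1$ and $\ell=\gamma$, and Proposition \ref{ground} identifies the limit.
\end{proof}

\begin{Lem}\label{saddle}
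Such a family exists under the assumptions of Theorem \ref{thm2}.
\end{Lem}

\begin{proof}
Take $\rho$ so small that \eqref{chi} holds, that $V$ is $C^1$ near $\overline B_{2\rho}$ with no critical point in $\overline B_{2\rho}$ except $0$, and that the inequalities of $(V_2)$ hold on $\overline B_{2\rho}$. One further restriction is made in Step 1.

Since $V$ and $\chi$ are Lipschitz, $\Phi_{\theta_{\vr,z}}(u)$ is a $C^1$ function of $(z,u)$. The argument for Lemma \ref{red}$(3)$ shows that $\cJ_\vr$ is $C^1$ on $\R^n\times\Sigma$, which we equip with the product metric. With $u=m_{\theta_{\vr,z}}(v)$,
\begin{equation}\label{dz}
\partial_z\cJ_\vr(z,v)=\int\Big(\frac12\nabla V(\vr x+z)|u|^2-\nabla\chi(\vr x+z)\,(G_K-G_\delta)(|u|)\Big)dx .
\end{equation}
Let $\pi$ be the nearest point projection of $\R^n$ onto $\overline B_{2\rho}$, and let $\Pi$ be the orthogonal projection onto $X$. Define the centre
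\[
\Upsilon_\vr(z,v)=\frac1{|v|_2^2}\int\pi(\vr x+z)|v|^2dx .
\]
Both $\Upsilon_\vr$ and $|\cJ_\vr'|$ are invariant under \eqref{shift}. By Lemma \ref{red}$(4)$, along any path in $\{\cJ_\vr\le2\gamma\}$ the centre moves by at most $C_1$ times the length of the path, with $C_1$ independent of $\vr$.

{\it Step 1.} If $\rho$ is small, $\vr_k\to0$ and $\Pi\Upsilon_{\vr_k}(z_k,v_k)=0$, then
\[
\liminf\cJ_{\vr_k}(z_k,v_k)\ge\gamma .
\]

Suppose that the values tend to $\ell<\gamma$. By Lemma \ref{lower} and \eqref{alt}, after shifts we may assume that $z_k\to x_0\in\overline B_{2\rho}$ and $v_k\wto v$, with
\[
\ell\ge\gamma_K(V(x_0))+c_0\omega,\qquad\omega:=1-\|v\|^2=\lim\|v_k-v\|^2 .
\]
The functions $\pi(\vr_kx+z_k)-x_0$ are bounded by $4\rho$ and tend to zero locally uniformly. Also $|v_k|_2$ is bounded below. Hence
\[
\limsup|\Upsilon_{\vr_k}(z_k,v_k)-x_0|\le C\rho\,\omega,
\]
and so $|\Pi x_0|\le C\rho\,\omega$. By $(V_2)$, $V(x_0-\Pi x_0)\ge\nu$. Since $V$ and $\gamma_K$ are Lipschitz and $\gamma_K$ is increasing,
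\[
\ell\ge\gamma-C_2\rho\,\omega+c_0\omega .
\]
The constants $c_0$ and $C_2$ do not depend on $\rho$ or $\chi$. We fix $\rho\le c_0/C_2$ and obtain a contradiction.

{\it Step 2.} Let $\vr_k\to0$, and suppose that at the points $(z_k,v_k)$ we have $\cJ_{\vr_k}\le\frac54\gamma$, $|\Upsilon_{\vr_k}|\le\rho/2$ and $\cJ_{\vr_k}'\to0$. Then $x_0=0$ in Lemma \ref{comp}, and $\Upsilon_{\vr_k}(z_k,v_k)\to0$.

Indeed, strong convergence gives $\Upsilon_{\vr_k}(z_k,v_k)\to x_0$. So $|x_0|\le\rho/2$, and $\chi=1$ near $x_0$. Passing to the limit in \eqref{dz} gives $\nabla V(x_0)|u|_2^2=0$, whence $x_0=0$.

It follows that there is $d>0$ such that, for all small $\vr$,
\begin{equation}\label{grad}
|\cJ_\vr'|\ge d\quad\text{on }\big\{\cJ_\vr\le\tfrac54\gamma,\ \rho/3\le|\Upsilon_\vr|\le\rho/2\big\}.
\end{equation}

{\it Step 3.} A linking argument.

Let $B=X\cap\overline B_{\rho/4}$, and let $\partial B$ be its boundary in $X$, which is empty if $X=\{0\}$. Put $c_\vr=\max_{z\in B}\cJ_\vr(z,v_0)$. By \eqref{test}, $(V_2)$ and Lemma \ref{mono}, we have $c_\vr\to\gamma$. For the same reasons we can fix $\eta\in(0,\gamma/4)$ with $6C_1\eta/d<\rho/6$ such that, for small $\vr$,
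\[
\cJ_\vr(z,v_0)\le\gamma-2\eta\quad\text{for }z\in\partial B .
\]
Moreover $\Upsilon_\vr(z,v_0)\to z$ uniformly on $B$. We take $\vr$ so small that \eqref{grad} holds and
\[
c_\vr\le\gamma+\eta,\qquad\max_{z\in B}|\Upsilon_\vr(z,v_0)-z|<\frac\rho{12},\qquad
\cJ_\vr>\gamma-\eta\ \text{ on }\{\Pi\Upsilon_\vr=0\}.
\]
The last condition is possible by Step 1. We claim that $\inf|\cJ_\vr'|=0$ on
\[
Z=\{\gamma-\eta\le\cJ_\vr\le c_\vr,\ |\Upsilon_\vr|\le\rho/2\}.
\]

Suppose instead that $|\cJ_\vr'|\ge d'>0$ on $Z$. Multiplying a normalized pseudo-gradient field by a cut-off function, we obtain a locally Lipschitz vector field $Y$ on $\R^n\times\Sigma$ with
\[
|Y|\le1,\qquad\cJ_\vr'Y\le-\tfrac12|\cJ_\vr'|\,|Y|,
\]
such that $|Y|=1$ on $Z$ and $Y=0$ on $\{\cJ_\vr\le\gamma-2\eta\}$. Let $\varphi_t$ be its flow.

Consider a trajectory starting at $(z,v_0)$ with $z\in B$. Initially $|\Upsilon_\vr|<\rho/3$. Along the trajectory $\cJ_\vr$ drops by at most $3\eta$. By \eqref{grad}, its length within $\{\rho/3\le|\Upsilon_\vr|\le\rho/2\}$ is at most $6\eta/d$. By the choice of $\eta$, it never reaches $|\Upsilon_\vr|=\rho/2$. While it stays in $Z$, the energy decreases at rate at least $d'/2$. Therefore, with $T=6\eta/d'$,
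\[
\cJ_\vr(\varphi_T(z,v_0))\le\gamma-\eta\quad\text{for all }z\in B .
\]
The points $(z,v_0)$ with $z\in\partial B$ do not move. So the continuous map $z\mapsto\Pi\Upsilon_\vr(\varphi_T(z,v_0))$ from $B$ to $X$ is within $\rho/12$ of the identity on $\partial B$. By Brouwer's degree it has a zero, and at that zero $\cJ_\vr>\gamma-\eta$. This contradiction proves the claim.

Lemma \ref{comp} with constant $\vr_k$ now gives a critical point $(z_\vr,v_\vr)$ of $\cJ_\vr$ in $Z$. After a shift we may take $z_\vr=0$. Put $u_\vr=m_{\theta_{\vr,0}}(v_\vr)$. Along any sequence $\vr\to0$, Step 2 and Lemma \ref{comp} give $x_0=0$ and $\gamma\le\ell\le\lim c_\vr=\gamma$. With Proposition \ref{ground} this proves $(C)$.
\end{proof}

It remains to remove both penalizations.

\begin{Lem}\label{decay}
Let $u_\vr$ satisfy $(C)$. For small $\vr$ we have $|u_\vr|_\infty\le C_0$, and $u_\vr$ is bounded in $W^{1,r}$ for every $r\in[2,\infty)$. Property $(C)$ holds with uniform convergence and with $y_\vr$ a maximum point of $|u_\vr|$. For this choice,
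\[
|u_\vr(x)|\le Ce^{-c|x-y_\vr|},\qquad c=(a-\nu_0)/3 .
\]
\end{Lem}

\begin{proof}
For small $\vr$ the energy of $u_\vr$ is less than $\ell_0$. Lemmas \ref{bound} and \ref{apriori} bound $u_\vr$ in $L^2$ and give $|u_\vr|_\infty\le C_0$. By \eqref{mod}, $H_0u_\vr$ is bounded in $L^r$, so $u_\vr$ is bounded in $W^{1,r}$.

The convergence in $(C)$ is therefore uniform. The limit is nonzero and vanishes at infinity. So maximum points of $|u_\vr|$ stay within bounded distance of $y_\vr$, and we may take $y_\vr$ to be one of them. It also follows that there is $R$ such that, for all small $\vr$,
\[
g(|u_\vr(x)|)\le c\quad\text{when }|x-y_\vr|\ge R .
\]

Put $\zeta_j=c\min\{|x-y_\vr|,j\}$ and $z_j=e^{\zeta_j}u_\vr\in H^1$. Then
\[
H_0z_j=\big(f(x,|u_\vr|)-V(\vr x)\big)z_j-i(\alpha\cdot\nabla\zeta_j)z_j,
\]
and hence
\[
a|z_j|_2\le|H_0z_j|_2\le(\nu_0+2c)|z_j|_2+g(C_0)e^{cR}|u_\vr|_2 .
\]
Letting $j\to\infty$ bounds $e^{c|x-y_\vr|}u_\vr$ in $L^2$. Estimate \eqref{ell} gives the pointwise bound.
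\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $u_\vr$ be given by Lemma \ref{well} or Lemma \ref{saddle}. Put
\[
w_\vr(x)=u_\vr(x/\vr),\qquad x_\vr=\vr y_\vr ,
\]
with $y_\vr$ as in Lemma \ref{decay}. Since $|w_\vr|\le C_0$, we have $g_K(|w_\vr|)=g(|w_\vr|)$ everywhere. This removes the penalization in $\Lambda$.

Next, $\dist(x_\vr,\cM)\to0$, and $\cM$ is a compact subset of $\Lambda$. So outside $\Lambda$ we have $|w_\vr|\le Ce^{-c'/\vr}\le s_\delta$ for some $c'>0$ and all small $\vr$. By $(f_1)$ this removes the penalization there as well. Hence $w_\vr$ solves \eqref{main}, and Lemma \ref{decay} gives $(i)$ and $(ii)$.

Finally, along a subsequence $U_\vr=w_\vr(\vr\,\cdot+x_\vr)$ converges in $L^2\cap L^\infty$ to a least energy solution $U$ of \eqref{limit}. Then
\[
H_0(U_\vr-U)=g(|U_\vr|)U_\vr-g(|U|)U-V(\vr\,\cdot+x_\vr)U_\vr+\nu U\to0\quad\text{in }L^2 .
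\]
Thus $U_\vr\to U$ in $H^1$, which proves $(iii)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} N. Ackermann, A nonlinear superposition principle and multibump solutions of periodic Schr\"odinger equations, J. Funct. Anal. 234 (2006), 277--320.

\bibitem{Am} B. Ammann, The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions, Comm. Anal. Geom. 17 (2009), 429--479.

\bibitem{Ba} C. B\"ar, Lower eigenvalue estimates for Dirac operators, Math. Ann. 293 (1992), 39--46.

\bibitem{BX} T. Bartsch, T. Xu, Strongly localized semiclassical states for nonlinear Dirac equations, Discrete Contin. Dyn. Syst. 41 (2021), 29--60; arXiv:2006.07545.

\bibitem{Bo} W. Borrelli, Stationary solutions for the 2D critical Dirac equation with Kerr nonlinearity, J. Differential Equations 263 (2017), 7941--7964.

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.

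\bibitem{BT} J. Byeon, K. Tanaka, Semi-classical standing waves for nonlinear Schr\"odinger equations at structurally stable critical points of the potential, J. Eur. Math. Soc. 15 (2013), 1859--1899.

\bibitem{CT} S. Cingolani, K. Tanaka, Semi-classical analysis around local maxima and saddle points for degenerate nonlinear Choquard equations, J. Geom. Anal. 33 (2023).

\bibitem{DPR} P. d'Avenia, A. Pomponio, D. Ruiz, Semiclassical states for the nonlinear Schr\"odinger equation on saddle points of the potential via variational methods, J. Funct. Anal. 262 (2012), 4600--4633.

\bibitem{dPF} M. del Pino, P. Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{Ding} Y. Ding, Semi-classical ground states concentrating on the nonlinear potential for a Dirac equation, J. Differential Equations 249 (2010), 1015--1034.

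\bibitem{DR} Y. Ding, B. Ruf, Existence and concentration of semiclassical solutions for Dirac equations with critical nonlinearities, SIAM J. Math. Anal. 44 (2012), 3755--3785.

\bibitem{DX} Y. Ding, T. Xu, Localized concentration of semi-classical states for nonlinear Dirac equations, Arch. Ration. Mech. Anal. 216 (2015), 415--447.

\bibitem{DGPV} J. Dolbeault, D. Gontier, F. Pizzichillo, H. Van Den Bosch, Keller and Lieb--Thirring estimates of the eigenvalues in the gap of Dirac operators, Rev. Mat. Iberoam. 40 (2024).

\bibitem{Hi} O. Hijazi, A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors, Comm. Math. Phys. 104 (1986), 151--162.

\bibitem{Is} T. Isobe, Nonlinear Dirac equations with critical nonlinearities on compact spin manifolds, J. Funct. Anal. 260 (2011), 253--307.

\bibitem{SW} A. Szulkin, T. Weth, Ground state solutions for some indefinite variational problems, J. Funct. Anal. 257 (2009), 3802--3822.

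\bibitem{TF} K. Tintarev, K.-H. Fieseler, Concentration Compactness: Functional-Analytic Grounds and Applications, Imperial College Press, London, 2007.

\bibitem{WZ} Z.-Q. Wang, X. Zhang, An infinite sequence of localized semiclassical bound states for nonlinear Dirac equations, Calc. Var. Partial Differential Equations 57 (2018), Art. 56.

\bibitem{ZCZ} J. Zhang, Z. Chen, W. Zou, Standing waves for nonlinear Schr\"odinger equations involving critical growth, J. Lond. Math. Soc. 90 (2014), 827--844.

\end{thebibliography}
\end{document}
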